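\documentclass[11pt]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[letterpaper,total={6in, 8.5in},top=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{IntroCor}{Corollary~\ref{cor:convex}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Convex Projective Surfaces and Weyl Connections]{Convex Projective Surfaces, Weyl Connections and the Gauss--Bonnet Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mettler and Paternain that a closed oriented properly convex projective surface of negative Euler characteristic carries a compatible Weyl connection only if it is hyperbolic. We apply the Gauss--Bonnet theorem to two metrics and compare the results by the inequality of arithmetic and geometric means. We also prove their more general vanishing theorem for thermostats, under a weaker curvature hypothesis, by writing an exact $1$-form as a sum of two forms whose helicities have opposite signs.
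\end{abstract}

\maketitle

\section{Introduction}

A \textit{projective structure} $\mathfrak{p}$ on a surface $M$ consists of all torsion-free connections on $TM$ having a given family of unparametrised geodesics. One may ask whether $\mathfrak{p}$ contains a \textit{Weyl connection}, that is, a torsion-free connection preserving some conformal structure. Locally it always does~\cite{MetWeyl}, so any obstruction has to be global.

Suppose that $M$ is closed and oriented with $\chi(M)<0$. We call $\mathfrak{p}$ \textit{properly convex} if $(M,\mathfrak{p})$ is the quotient of a properly convex domain in $\mathbb{RP}^2$ by a group of projective transformations, and \textit{hyperbolic} if it contains the Levi-Civita connection of a metric of curvature $-1$. By work of Labourie~\cite{Lab} and Loftin~\cite{Lof}, a properly convex $\mathfrak{p}$ is described by a metric $g$, the \textit{Blaschke metric}, and a cubic differential $A$ satisfying
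\begin{equation}\label{eq:wang}
K_g=-1+2|A|_g^2\quad\text{and}\quad\ov{\partial}A=0.
\end{equation}
A hyperbolic structure contains a Weyl connection by definition. Starting from~\eqref{eq:wang}, Mettler and Paternain~\cite[Corollary 6.2]{MP} proved the converse:

\begin{IntroCor}
Let $\mathfrak{p}$ be a properly convex projective structure on a closed oriented surface $M$ with $\chi(M)<0$. If a Weyl connection $\hat{\D}$ belongs to $\mathfrak{p}$, then $\hat{\D}$ is the Levi-Civita connection of a metric of curvature $-1$. In particular, $\mathfrak{p}$ is hyperbolic.
\end{IntroCor}

Their proof, the only one we know of, moves the problem to the unit tangent bundle. There the Weyl connection yields a solution of a transport equation $Fu=Va+\beta$, where $F$ generates a thermostat. A vanishing theorem for this equation~\cite[Theorem 6.1]{MP} is deduced from the Pestov identity of Jane and Paternain~\cite{JP}, and Calabi's estimate $K_g\leqslant 0$ from~\cite{Cal} shows that it applies. A separate rigidity theorem for Weyl connections then identifies $\hat{\D}$.

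None of these steps is needed. The structure $\mathfrak{p}$ contains a connection $\nabla$ with Ricci curvature $-g$, and $\nabla$ differs from $\hat{\D}$ by a term determined by a $1$-form $\gamma$. If $\hat{\D}$ preserves the conformal class of $\hat{g}$, then
\begin{equation}\label{eq:chain}
-4\pi\chi(M)+4\|A\|^2_{g}=2\operatorname{Area}(g)\leqslant\int_M\tr_{\hat{g}}g\;d\hat{\sigma}=-4\pi\chi(M)-\|\gamma\|^2_{\hat{g}},
\end{equation}
where the norms are $L^2$-norms and $d\hat{\sigma}$ is the area form of $\hat{g}$. The first equality is the Gauss--Bonnet theorem for $g$, the last is the Gauss--Bonnet theorem for $\hat{g}$, and the inequality compares the trace of a positive $2\times2$ matrix with its determinant. Hence $A=0$ and $\gamma=0$, which is the whole statement. The details are in Section~\ref{sec:area}.

The vanishing theorem of~\cite{MP} is more general than this application, since it allows differentials of higher degree and an arbitrary function $u$. We prove it independently in Section~\ref{sec:vanishing}. The transport equation splits $du$ into two $1$-forms. By Stokes' theorem they have the same helicity $\int\mu\wedge d\mu$, yet one helicity is visibly non-negative and the other non-positive. This replaces the Pestov identity, the reduction to divergence-free $\beta$ and the subsequent integrations by parts. Both arguments need a weaker curvature hypothesis than the one in~\cite{MP}. As a result, the assumption $|A|^2_g\leqslant1$ can be dropped from the application to minimal Lagrangian connections, see Corollary~\ref{cor:minlag}.

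Several ingredients come from earlier work. The two equalities in~\eqref{eq:chain} are instances of an integral formula of Mettler~\cite[\S 3.1]{MetLag}, who also observed that $\operatorname{Area}(g)\geqslant-2\pi\chi(M)$; see~\cite{Fox,MetExt} for related formulae. What we add is to use the formula for one connection and two different conformal structures, and to compare the outcomes. The coframe in Section~\ref{sec:vanishing} is dual to the frame used in~\cite{MPflows,MP}, and the function $\kappa$ below appears in~\cite{MPflows}. Helicity is a classical invariant from hydrodynamics~\cite{AK}, and the identity it produces here is of Pestov type, see Remark~\ref{rmk:pestov}. Apart from textbook material, the only result we use without proof is the description~\eqref{eq:wang} of properly convex structures, which is also the starting point of~\cite{MP}.

\section{Preliminaries}

All objects are smooth and $M$ is a closed oriented surface. Our conventions agree with those of~\cite{MP}.

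\subsection{The unit tangent bundle}

Let $g$ be a metric on $M$ with Gauss curvature $K_g$, area form $d\sigma$, complex structure $J$, Hodge star $\star_g$ and codifferential $\delta_g$, so that $d\star_g\theta=-(\delta_g\theta)\,d\sigma$ for $1$-forms $\theta$. We view a point $v$ of the unit tangent bundle $\pi:SM\to M$ as the frame $(v,Jv)$. The tautological forms $\omega_1,\omega_2$ and the Levi-Civita connection form $\psi$ satisfy
\begin{equation}\label{eq:riem}
d\omega=-i\psi\wedge\omega\quad\text{and}\quad d\psi=-K_g\,\omega_1\wedge\omega_2,\qquad\text{where }\omega=\omega_1+i\omega_2.
\end{equation}
We write $(X,H,V)$ for the frame dual to $(\omega_1,\omega_2,\psi)$ and orient $SM$ by $\Theta=\omega_1\wedge\omega_2\wedge\psi$. A $1$-form $\theta$ on $M$ is also regarded as the function $v\mapsto\theta(v)$ on $SM$. Then
\[
\pi^*\theta=\theta\,\omega_1+V(\theta)\,\omega_2\quad\text{and}\quad\pi^*(\star_g\theta)=-V(\theta)\,\omega_1+\theta\,\omega_2.
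\]

\subsection{Structure equations}

Let $A$ be a differential of degree $m\geqslant2$, that is, a section of the $m$-th power of the canonical bundle. Then $\pi^*A=f\omega^m$, where $f=V(a)/m+ia$ for a real-valued function $a$ on $SM$, and $|A|_g=|f|$. We consider triples $(g,A,\theta)$, with $\theta$ a $1$-form on $M$, which satisfy
\begin{equation}\label{eq:hol}
\ov{\partial}A=\tfrac{m-1}{2}\,(\theta-i\star_g\theta)\otimes A,
\end{equation}
and we put
\[
\kappa=K_g-\delta_g\theta-(m-1)|A|^2_g.
\]
Define real $1$-forms $\xi,\eta,\psi_\theta,\rho$ on $SM$ by
\[
\xi+i\eta=f\omega,\qquad\psi_\theta=\psi-\pi^*(\star_g\theta),\qquad\rho=\psi_\theta-\eta.
\]
Note that $\xi\wedge\eta=|A|^2_g\,\omega_1\wedge\omega_2$ and $\omega_1\wedge\omega_2\wedge\rho=\Theta$.

\begin{Lemma}\label{lem:structure}
If~\eqref{eq:hol} holds, then
\[
d\xi=-(m-1)\,\rho\wedge\eta\quad\text{and}\quad d\rho=-\kappa\,\omega_1\wedge\omega_2-(m-1)\,\rho\wedge\xi.
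\]
\end{Lemma}

\begin{proof}
We have $df=f'\omega+f''\ov{\omega}+imf\psi$, where $f''\ov{\omega}\otimes\omega^m=\pi^*\ov{\partial}A$. As $\theta+i\star_g\theta$ has type $(1,0)$, equation~\eqref{eq:hol} gives $f''\ov{\omega}\wedge\omega=-i(m-1)\,\pi^*(\star_g\theta)\wedge f\omega$. With~\eqref{eq:riem} we get $d(f\omega)=i(m-1)\,\psi_\theta\wedge f\omega$, that is,
\[
d\xi=-(m-1)\,\psi_\theta\wedge\eta\quad\text{and}\quad d\eta=(m-1)\,\psi_\theta\wedge\xi.
\]
Now substitute $\psi_\theta=\rho+\eta$ and use $d\psi_\theta=-(K_g-\delta_g\theta)\,\omega_1\wedge\omega_2$.
\end{proof}

\subsection{Weyl connections and Ricci curvature}

For a $1$-form $\gamma$ put $\Sym(\gamma)(v,w)=\gamma(v)w+\gamma(w)v$. Two torsion-free connections are projectively equivalent precisely when they differ by some $\Sym(\gamma)$, see~\cite[Chap.~6, Addendum 1]{Spi}. The Weyl connections preserving $[g]$ are the connections
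\[
\D={}^g\nabla+g\otimes\theta^\sharp-\Sym(\theta),\qquad\theta\in\Omega^1(M),
\]
where ${}^g\nabla$ is the Levi-Civita connection. For $m=3$, the \textit{connection of the triple} $(g,A,\theta)$ is
\[
\nabla=\D+B,\qquad\text{where }g(B(v_1)v_2,v_3)=\Re A(v_1,v_2,v_3).
\]
Thus the Weyl connections are the connections of the triples with $A=0$. For these~\eqref{eq:hol} holds trivially.

We only need the symmetric part $\Ric^+$ of the Ricci tensor. On a surface it is characterised by
\begin{equation}\label{eq:ricdef}
R(w,v)v\equiv\Ric^+(v,v)\,w\mod v,
\end{equation}
because the map $w\mapsto R(w,v)v$, whose trace is $\Ric^+(v,v)$, annihilates $v$. Both of the following formulae are known, see~\cite[\S 3]{MetLag}.

\begin{Lemma}\label{lem:ricci}
\textup{(i)} If $m=3$ and~\eqref{eq:hol} holds, then the connection $\nabla$ of $(g,A,\theta)$ satisfies $\Ric^+(\nabla)=\kappa g$.

\textup{(ii)} If $\hat{\D}$ is torsion-free and $\nabla=\hat{\D}+\Sym(\gamma)$, then
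\[
\Ric^+(\nabla)(v,v)=\Ric^+(\hat{\D})(v,v)-(\hat{\D}_v\gamma)(v)+\gamma(v)^2.
\]
\end{Lemma}

\begin{proof}
(i) In the frame $(v,Jv)$, the connection form of $\nabla=\D+B$ is
\[
\varphi=\begin{pmatrix}-\pi^*\theta&-\psi_\theta\\ \psi_\theta&-\pi^*\theta\end{pmatrix}+\begin{pmatrix}\xi&-\eta\\-\eta&-\xi\end{pmatrix}.
\]
By Lemma~\ref{lem:structure}, the lower left entry of $d\varphi+\varphi\wedge\varphi$ is $d\rho+2\rho\wedge\xi=-\kappa\,\omega_1\wedge\omega_2$. Hence $R(Jv,v)v\equiv\kappa\,Jv$ modulo $v$ for all unit vectors $v$.

(ii) Adding $S=\Sym(\gamma)$ to $\hat{\D}$ changes $R(w,v)v$ by
\[
(\hat{\D}_wS)(v,v)-(\hat{\D}_vS)(w,v)+S(w,S(v,v))-S(v,S(w,v)).
\]
Modulo $v$, the four terms are $0$, $-(\hat{\D}_v\gamma)(v)\,w$, $2\gamma(v)^2w$ and $-\gamma(v)^2w$. Now apply~\eqref{eq:ricdef}.
\end{proof}

\section{The area comparison}\label{sec:area}

The argument sketched in~\eqref{eq:chain} proves the following.

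\begin{Theorem}\label{thm:area}
Let $M$ be a closed oriented surface and let $\nabla$ be the connection of a triple $(g,A,\theta)$ with $m=3$ satisfying~\eqref{eq:hol} and $\kappa\leqslant0$. If $\nabla$ is projectively equivalent to a Weyl connection $\hat{\D}$, then $A=0$ and $\hat{\D}=\nabla$.
\end{Theorem}

Before the proof, we record two consequences.

\begin{Corollary}\label{cor:convex}
Let $\mathfrak{p}$ be a properly convex projective structure on a closed oriented surface $M$ with $\chi(M)<0$. If a Weyl connection $\hat{\D}$ belongs to $\mathfrak{p}$, then $\hat{\D}$ is the Levi-Civita connection of a metric of curvature $-1$. In particular, $\mathfrak{p}$ is hyperbolic.
\end{Corollary}

\begin{proof}
By~\cite{Lab,Lof}, the structure $\mathfrak{p}$ contains the connection $\nabla$ of a triple $(g,A,0)$ satisfying~\eqref{eq:wang}. So~\eqref{eq:hol} holds and $\kappa=-1$. Theorem~\ref{thm:area} gives $A=0$ and $\hat{\D}=\nabla$. Therefore $\hat{\D}={}^g\nabla$ and $K_g=-1$.
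\end{proof}

The (spacelike) \textit{minimal Lagrangian connections} of~\cite{MetLag} are the connections of the triples with $m=3$ satisfying~\eqref{eq:hol}, $\kappa=-1$ and $d\theta=0$. Theorem~\ref{thm:area} applies to all of them, so we obtain~\cite[Corollary 6.4]{MP} without its bound on $A$:

\begin{Corollary}\label{cor:minlag}
If a minimal Lagrangian connection on a closed oriented surface is projectively equivalent to a Weyl connection, then its cubic differential vanishes and the two connections coincide.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Write $\hat{\D}={}^{\hat{g}}\nabla+\hat{g}\otimes\alpha^\sharp-\Sym(\alpha)$ and $\nabla=\hat{\D}+\Sym(\gamma)$. Lemma~\ref{lem:ricci}(i), applied to $(g,A,\theta)$ and to $(\hat{g},0,\alpha)$, gives
\[
\Ric^+(\nabla)=\kappa g\quad\text{and}\quad\Ric^+(\hat{\D})=(K_{\hat{g}}-\delta_{\hat{g}}\alpha)\,\hat{g}.
\]
The $\hat{g}$-trace of $\hat{g}\otimes\alpha^\sharp-\Sym(\alpha)$ is $2\alpha^\sharp-2\alpha^\sharp=0$, so that $\tr_{\hat{g}}\hat{\D}\gamma=-\delta_{\hat{g}}\gamma$. Hence the $\hat{g}$-trace of Lemma~\ref{lem:ricci}(ii) reads
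\[
\kappa\tr_{\hat{g}}g=2K_{\hat{g}}+\delta_{\hat{g}}(\gamma-2\alpha)+|\gamma|^2_{\hat{g}}.
\]
If $s_1,s_2>0$ are the eigenvalues of $g$ with respect to $\hat{g}$, then
\[
\tr_{\hat{g}}g\;d\hat{\sigma}=(s_1+s_2)\,d\hat{\sigma}\geqslant2\sqrt{s_1s_2}\,d\hat{\sigma}=2\,d\sigma.
\]
Since $\kappa=K_g-\delta_g\theta-2|A|^2_g$ is non-positive, the Gauss--Bonnet theorem for $\hat{g}$ and for $g$ yields
\[
4\pi\chi(M)+\int_M|\gamma|^2_{\hat{g}}\,d\hat{\sigma}=\int_M\kappa\tr_{\hat{g}}g\;d\hat{\sigma}\leqslant2\int_M\kappa\,d\sigma=4\pi\chi(M)-4\int_M|A|^2_g\,d\sigma.
\]
Thus $\gamma=0$ and $A=0$.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

We return to differentials of arbitrary degree $m\geqslant2$. The \textit{thermostat} of the triple $(g,A,\theta)$ is the flow on $SM$ generated by
\[
F=X+(a-V\theta)V.
\]

\begin{Theorem}\label{thm:vanishing}
Let $M$ be a closed oriented surface and let $(g,A,\theta)$ satisfy~\eqref{eq:hol} and $\kappa\leqslant0$. If $u\in C^\infty(SM)$ and $\beta\in\Omega^1(M)$ solve
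\[
Fu=Va+\beta,
\]
then $A$ vanishes and $\beta$ is exact.
\end{Theorem}

This contains~\cite[Theorem 6.1]{MP}, which assumes $m\geqslant3$ and $K_g-\delta_g\theta+(2-m)|A|^2_g\leqslant0$, that is, $\kappa\leqslant-|A|^2_g$.

The \textit{helicity} of a $1$-form $\mu$ on $SM$ is $h(\mu)=\int_{SM}\mu\wedge d\mu$. For a $1$-form $\nu$ and functions $u,p$ on $SM$, Stokes' theorem and the identity $p\nu\wedge d(p\nu)=p^2\,\nu\wedge d\nu$ give
\begin{equation}\label{eq:helicity}
h(du-\mu)=h(\mu)\quad\text{and}\quad h(\mu+p\nu)=\int_{SM}\left(\mu\wedge d\mu+2p\,\nu\wedge d\mu+p^2\,\nu\wedge d\nu\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We have $\psi_\theta(F)=a=\eta(F)$ and $m\,\xi(F)=Va$. So the annihilator of $F$ is spanned by $\rho$ and $\omega_2$, and the transport equation says that it contains $du-m\xi-\pi^*\beta$. Hence there are functions $p,q$ on $SM$ with
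\begin{equation}\label{eq:split}
du=(m\xi+p\rho)+(\pi^*\beta+q\omega_2),
\end{equation}
and evaluating on $V$ shows that $p=Vu$. By~\eqref{eq:helicity}, the two bracketed forms have the same helicity.

Lemma~\ref{lem:structure} gives $\xi\wedge d\xi=(m-1)|A|^2_g\,\Theta$, $\rho\wedge d\xi=0$ and $\rho\wedge d\rho=-\kappa\,\Theta$. Therefore
\[
h(m\xi+p\rho)=\int_{SM}\left(m^2(m-1)|A|^2_g-\kappa p^2\right)\Theta.
\]
The form $\pi^*d\beta$ is a multiple of $\omega_1\wedge\omega_2$, so its wedge products with $\pi^*\beta$ and with $\omega_2$ vanish. Also $\omega_2\wedge d\omega_2=-\Theta$ by~\eqref{eq:riem}. Therefore
\[
h(\pi^*\beta+q\omega_2)=-\int_{SM}q^2\,\Theta.
\]
Equating the two, we arrive at
\begin{equation}\label{eq:identity}
\int_{SM}\left(m^2(m-1)|A|^2_g-\kappa p^2+q^2\right)\Theta=0.
\end{equation}
As $\kappa\leqslant0$, it follows that $A=0$ and $q=0$.

Now~\eqref{eq:split} reads $du=\pi^*\beta+(Vu)\,\psi_\theta$. We average this equation over the circle action generated by $V$. The forms $\pi^*\beta$ and $\psi_\theta$ are invariant, and $Vu$ has mean zero on each fibre. Hence $\beta=du_0$, where $u_0\in C^\infty(M)$ is the fibrewise mean of $u$.
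\end{proof}

\begin{Remark}\label{rmk:pestov}
For $A=0$ and $\theta=0$ we have $q=-XVu$, and~\eqref{eq:identity} is the usual Pestov identity for a solution of $Xu=\beta$. In general, $(\omega_1,\omega_2,\rho)$ is dual to the frame $(F,H+cV,V)$ with $c=\theta+V(a)/m$, in which the computation of~\cite{MP} is carried out. There a term $|A|^2_g(Vu)^2$ is spent on absorbing the cross terms between $A$ and $\beta$, which accounts for the hypothesis $\kappa\leqslant-|A|^2_g$. The splitting~\eqref{eq:split} places $A$ and $\beta$ in different summands, so that no such terms arise.
\end{Remark}

\end{document}
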